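\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}

\newcommand*\R{\mathbb{R}}
\newcommand*\Z{\mathbb{Z}}
\newcommand*\W{\mathcal{W}}
\newcommand*\cA{\mathcal{A}}
\newcommand*\cB{\mathcal{B}}
\newcommand*\cC{\mathcal{C}}
\newcommand*\cD{\mathcal{D}}
\newcommand*\one{\mathbf{1}}
\newcommand*\eps{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[A criterion for reduction of integration domain]{A sharp criterion for reduction of integration domain in Triebel--Lizorkin spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
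\subjclass[2020]{Primary 46E35; Secondary 42B25, 31C25}

\begin{document}
\begin{abstract}
For all $1\le p,q<\infty$ we determine the radial kernels for which the Triebel--Lizorkin difference seminorm on a uniform domain is comparable to its truncation to Whitney balls. No monotonicity, doubling or positivity of the kernel is assumed. For $d<q\le p$ we prove that the comparability for all these kernels characterizes uniform domains. We also find the optimal logarithmic correction for the kernel of order zero.
\end{abstract}
\maketitle

\section{Introduction}

Fix $d\ge1$, exponents $p,q\in[1,\infty)$ and a domain $\Omega\subsetneq\R^d$. Put $D=\diam\Omega\in(0,\infty]$ and $\delta(x)=\dist(x,\partial\Omega)$. By a \emph{kernel} we mean a radial Borel function $K\colon\R^d\to[0,\infty]$ with $\int(1\wedge|h|^q)K(h)\,dh<\infty$. For measurable $f\colon\Omega\to\R$ and $\theta\in(0,1]$, the \emph{full} and the \emph{truncated} seminorm are
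\begin{align*}
[f]_K&=\bigg(\int_\Omega\Big(\int_\Omega|f(x)-f(y)|^qK(x-y)\,dy\Big)^{\frac pq}dx\bigg)^{\frac1p},\\
[f]_{K,\theta}&=\bigg(\int_\Omega\Big(\int_{B(x,\theta\delta(x))}|f(x)-f(y)|^qK(x-y)\,dy\Big)^{\frac pq}dx\bigg)^{\frac1p}.
\end{align*}
Neither depends on the values of $K$ for $|h|\ge D$, so \emph{we always set $K(h)=0$ for $|h|\ge D$}. Clearly $[f]_{K,\theta}\le[f]_K$. We ask when the reverse inequality holds up to a constant.

The answer involves two functions of $r>0$. Let $\tau=\min(1,p/q)$, let $\cD_r$ be the grid of cubes $r(n+[0,1)^d)$, $n\in\Z^d$, and define
\[
m_K(r)=\frac1{r^q}\int_{|h|<r}|h|^qK(h)\,dh,\qquad
H_K(r)=\bigg(\sum_{J\in\cD_r}\Big(\int_J\Big(1\wedge\frac{|h|}{r}\Big)^qK(h)\,dh\Big)^{\tau}\bigg)^{\frac1\tau}.
\]

\begin{theorem}\label{th:main}
Let $\Omega$ be a uniform domain, bounded or not, let $1\le p,q<\infty$, and let $K$ be a kernel. The following are equivalent.
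\begin{enumerate}
\item[(i)] For every $\theta\in(0,1]$ we have $[f]_K\approx[f]_{K,\theta}$ for all measurable $f$.
\item[(ii)] For some $\theta\in(0,1)$ we have $[f]_K\lesssim[f]_{K,\theta}$ for all $f\in C_c^\infty(\Omega)$.
\item[(iii)] There is $C_0\ge1$ such that
\begin{equation}\label{C}
H_K(r)\le C_0\,m_K(r),\qquad 0<r<D.\tag{\textbf{C}}
\end{equation}
\end{enumerate}
The constant in \textup{(i)} depends only on $d,p,q,\theta,C_0$ and the uniformity constant of $\Omega$.
\end{theorem}

For $p\ge q$, condition \eqref{C} just says that
\[
\int_{r\le|h|<D}K(h)\,dh\lesssim\frac1{r^q}\int_{|h|<r}|h|^qK(h)\,dh,\qquad 0<r<D.
\]
If $p\ge q$, or if $K$ is nonincreasing in $|h|$, then \eqref{C} means that $m_K^{-1/q}$ has lower scaling of some order greater than
\[
\sigma=\Big(\frac dp-\frac dq\Big)_+,
\]
see Proposition \ref{pr:scaling}. For general kernels and $p<q$, the order of magnitude of $m_K$ does not decide the question: compare Examples \ref{ex:thin} and \ref{ex:frac}.

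Theorem \ref{th:main} improves the main result of Rutkowski \cite[Theorem 1.1]{R}. There (i) is proved for $1<q\le p$ and $K(h)=|h|^{-d}\phi(|h|)^{-q}$, where $\phi$ is increasing, doubling and satisfies two summability conditions. The fractional kernel $|h|^{-d-sq}$ had been treated by Dyda \cite{D} for $p=q$ on Lipschitz domains, and by Prats and Saksman \cite[Theorem 1.6]{PS} for $q\le p$ on uniform domains; see also Seeger \cite{S}. Prats \cite{P} added the endpoint exponents and unbounded domains. For $p<q$ and $s>\sigma$, the papers \cite{PS,P} reduce the inner integral to a shadow $\Omega\cap B(x,C\delta(x))$ with a large $C$. Kassmann and Wagner \cite{KW} considered kernels with weak scaling for $p=q=2$. They also remark, without a detailed proof, that for $p,q>1$ it suffices that $|h|^dK(h)$ is nonincreasing and has upper scaling of order $-sq$ with $\sigma<s<1$. Recently Harutyunyan \cite{H} proved the comparability for $1\le p=q$ on bounded uniform domains, for quasi-decreasing doubling kernels with a tail condition. All these results give sufficient conditions, and all require pointwise regularity of $K$.

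For one fixed kernel the comparability may hold on a non-uniform domain, as the strips in \cite[Section 6]{R} show. For the whole class \eqref{C}, however, the assumption on $\Omega$ in Theorem \ref{th:main} cannot be weakened.

\begin{theorem}\label{th:uniform}
Let $d<q\le p<\infty$ and $\theta\in(0,1)$. A domain $\Omega\subsetneq\R^d$ is uniform if and only if $[\,\cdot\,]_K\approx[\,\cdot\,]_{K,\theta}$ for every kernel $K$ satisfying \eqref{C}, with a constant which may depend on $K$.
\end{theorem}

We do not claim that the range of exponents in Theorem \ref{th:uniform} is the largest possible.

When \eqref{C} fails, one may try to compensate with a larger kernel in the truncated seminorm. We prove Theorem \ref{th:main} in this two-kernel form, see Theorem \ref{th:two}. For $K(h)=|h|^{-d}$ it was shown in \cite[Theorem 5.1]{R} that an extra factor $|\log|h||^q$ suffices if $1<q<p$, and that $|\log|h||$ suffices if $p=q>1$. We show that the optimal power of the logarithm is $1$ whenever $q\le p$, and that no power works if $p<q$.

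As in \cite{PS,R}, we connect distant points by chains of Whitney cubes. Since $K$ has no pointwise bounds, the estimates on a single cube have to be obtained differently. The main one is Lemma \ref{lem:atoms}. It dominates a function by pieces, each of which interacts with the tail of $K$ like the indicator of a cube, and it loses nothing at the critical order $\sigma$. We also sum along the chains without using any scaling of the kernel.

Section \ref{sec:prel} collects the tools, and Section \ref{sec:proof} proves Theorem \ref{th:main}. Examples are in Section \ref{sec:ex}, the 0-order kernel is in Section \ref{sec:zero}, and Theorem \ref{th:uniform} is proved in Section \ref{sec:unif}.

\section{Preliminaries and assumptions}\label{sec:prel}

Throughout, $\nu=p/q$. Thus $\tau=1\wedge\nu$ and $\sigma q\tau=d(1-\tau)$. Cubes have sides parallel to the axes, $l(I)$ is the side length of $I$, and $\lambda I$ is the concentric cube of side $\lambda l(I)$. We write $M$ for the non-centered Hardy--Littlewood maximal operator and $a'$ for the conjugate exponent of $a$. Integrals without a specified domain are over $\R^d$. All results are trivial if $K=0$ a.e., so we exclude this case. Then $H_K>0$.

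\subsection{The kernels}
We call a pair of kernels $(K,L)$ \emph{admissible} if $K\le L$ and, in case $d=1$, either $K=L$ or both kernels are nonincreasing in $|h|$. In particular $(K,K)$ is always admissible. The two-kernel version of \eqref{C} is
\begin{equation}\label{eq:KL}
H_K(r)\le C_0\,m_L(r),\qquad 0<r<D.
\end{equation}
Let $\kappa_r(h)=(1\wedge|h|/r)^qK(h)$. Since $x\mapsto x^\tau$ is subadditive,
\[
m_K(r)\le\|\kappa_r\|_1\le H_K(r),
\]
and $H_K(r)^\tau$ is countably subadditive in $K$.

\begin{lemma}\label{lem:H}
Let $K$ be a kernel and $0<t\le r$.
\begin{enumerate}
\item[(a)] $H_K(r)\lesssim H_K(t)\lesssim(r/t)^{q+d/\tau}H_K(r)$.
\item[(b)] If $F\ge0$ vanishes outside a cube of side $r$, then $\int(\kappa_r*F)^\tau\lesssim r^{d(1-\tau)}H_K(r)^\tau\|F\|_1^\tau$.
\item[(c)] $\int_{|h|\ge r}K^\tau\le r^{d(1-\tau)}H_K(r)^\tau$. If $K$ vanishes outside $B(0,R)$ and $R\ge r$, then $H_K(r)\lesssim(R/r)^{\sigma q}\|\kappa_r\|_1$.
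\item[(d)] If \eqref{C} holds and $r<D$, then $H_K(t)\ge C_0^{-1}(r/t)^{q/C_0}H_K(r)$.
\end{enumerate}
The implied constants depend only on $d,p,q$.
\end{lemma}

\begin{proof}
(a) We have $\kappa_r\le\kappa_t\le(r/t)^q\kappa_r$. A cube of $\cD_t$ meets at most $2^d$ cubes of $\cD_r$, and a cube of $\cD_r$ meets at most $(3r/t)^d$ cubes of $\cD_t$. Now use subadditivity.

(b) For $J\in\cD_r$ the function $(\kappa_r\one_J)*F$ vanishes outside a cube of side $2r$. By H\"older's inequality, the integral of its $\tau$-th power is at most $(2r)^{d(1-\tau)}(\|F\|_1\int_J\kappa_r)^\tau$. Sum over $J$.

(c) The first claim follows from $\int_J\kappa_r^\tau\le r^{d(1-\tau)}(\int_J\kappa_r)^\tau$. The second is H\"older's inequality for a sum with $\lesssim(R/r)^d$ terms.

(d) By Tonelli's theorem $\Phi(r):=\|\kappa_r\|_1=q\int_r^\infty m_K(u)\,du/u$. Hence $-r\Phi'(r)=qm_K(r)\ge q\Phi(r)/C_0$ on $(0,D)$, so $r^{q/C_0}\Phi(r)$ is nonincreasing there. Finally, $\Phi\le H_K\le C_0\Phi$ on $(0,D)$.
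\end{proof}

The argument for (d) is known for concentration functions of L\'evy processes, see Grzywny and Szczypkowski \cite[Section 2]{GS}.

\begin{lemma}\label{lem:max}
Assume that $d\ge2$ or that $K$ is nonincreasing. Then the operator
\[
\mathcal M\psi=\sup_{j\in\Z}H_K(2^j)^{-1}\,(K\one_{\{|h|\ge2^j\}})*|\psi|
\]
is bounded on $L^a(\R^d)$ for $1<a<\infty$, with a bound depending only on $d,q,a$.
\end{lemma}

\begin{proof}
For $d\ge2$ we use the following theorem of Duoandikoetxea and Rubio de Francia \cite[Theorem A]{DR}. If $\mu_i$, $i\in\Z$, are probability measures with $|\widehat\mu_i(\xi)-1|\le C|2^i\xi|^\alpha$ and $|\widehat\mu_i(\xi)|\le C|2^i\xi|^{-\alpha}$ for some $\alpha>0$, then $\psi\mapsto\sup_i|\mu_i*\psi|$ is bounded on $L^a$, with a bound depending on $C,\alpha,d,a$. By the decay of the Fourier transform of the spherical measure, these hypotheses hold with $\alpha=1/2$ and $C=C(d)$ for any radial probability measures $\mu_i$ on $\{2^i\le|h|<2^{i+1}\}$. Write $K(h)\,dh=\sum_ic_i\mu_i$ with such $\mu_i$. As $\sum_{i\ge j}c_i\le H_K(2^j)$, we get $\mathcal M\psi\le\sup_i\mu_i*|\psi|$.

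If $K$ is nonincreasing and $k$ is its value on $\{|h|=r\}$, then $K\wedge k$ is a radial nonincreasing majorant of $K\one_{\{|h|\ge r\}}$ with integral $\lesssim\|\kappa_r\|_1$. Hence $\mathcal M\psi\lesssim M\psi$.
\end{proof}

\subsection{Whitney cubes and uniform domains}
The domain $\Omega$ is \emph{uniform} with constant $C_\Omega\ge1$ if any $x,y\in\Omega$ are joined by a curve $\Gamma\subset\Omega$ such that
\begin{equation}\label{eq:unif}
\operatorname{length}(\Gamma)\le C_\Omega|x-y|,\qquad |z-x|\wedge|z-y|\le C_\Omega\,\delta(z)\quad\text{for }z\in\Gamma.
\end{equation}
These are the $(\eps,\infty)$ domains of Jones \cite{J}. In \cite{PS,R} the same class is described by chains of cubes.

Given $\theta\in(0,1]$, let $N=8\sqrt d/\theta$, and let $\W$ be the family of maximal closed dyadic cubes $P$ with $\dist(P,\Omega^c)\ge Nl(P)$. They cover $\Omega$, have disjoint interiors, and satisfy $Nl(P)\le\delta\le3Nl(P)$ on $P$. So if $P,P'\in\W$ touch, then $l(P')\le2l(P)$ and $P'\subseteq5P$. On $5P$ we have $\frac34Nl(P)\le\delta\le4Nl(P)$. Hence the cubes $5P$ have bounded overlap, and
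\begin{equation}\label{eq:5P}
5P\subset B(x,\theta\delta(x))\qquad\text{for }x\in5P.
\end{equation}

\begin{lemma}\label{lem:geo}
Let $\Omega$ be uniform.
\begin{enumerate}
\item[(a)] There is a power of two $\rho=\rho(d,\theta,C_\Omega)\ge8$ with the following property. If $x\in Q\in\W$, $y\in S\in\W$ and $|x-y|\ge\theta\delta(x)$, then there are distinct cubes $Q=P_1,\dots,P_n=S$ in $\W$, each touching the next, such that for every $i$ we have $l(P_i)\le\rho|x-y|$, and $\rho P_i$ contains $x$ or $y$.
\item[(b)] Let $x,y\in\Omega$ and $|x-y|\ge(1+\eta)R$, where $0<\eta\le1$. Then for every radial Borel function $\Psi\ge0$,
\[
\int_\Omega\Psi(x-z)\,dz\ge c(d,C_\Omega,\eta)\int_{|h|<R}\Psi(h)\,dh.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\Gamma$ from \eqref{eq:unif}. (a) Finitely many Whitney cubes meet $\Gamma$, and their union is connected, so we can select from them a chain from $Q$ to $S$. If $z\in\Gamma\cap P$, then $Nl(P)\le\delta(z)\le(\theta^{-1}+C_\Omega)|x-y|$ and $|z-x|\wedge|z-y|\le3NC_\Omega l(P)$.

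(b) For $0<t<R$ there is $z\in\Gamma$ with $|z-x|=t$. Then $|z-y|\ge\eta t$, so $\delta(z)\ge\eta t/C_\Omega$. Thus $\Omega$ contains a fixed proportion of the sphere $\partial B(x,t)$.
\end{proof}

The next lemma is a standard variant of a lemma of Bojarski \cite{B}.

\begin{lemma}\label{lem:boj}
Let $\lambda\ge1$, $b>0$ and $1\vee b<a<\infty$. If $F_P\ge0$ vanishes outside $\lambda P$ for each $P\in\W$, then
\[
\int\Big(\sum_PF_P\Big)^b\le C(d,\lambda,a,b)\sum_P|P|\Big(\frac1{|P|}\int F_P^a\Big)^{b/a}.
\]
\end{lemma}

\begin{proof}
For $b\le1$ use subadditivity and H\"older's inequality. For $b>1$ and $0\le\psi\in L^{b'}$ we have
\[
\int F_P\psi\lesssim\Big(\frac1{|P|}\int F_P^a\Big)^{1/a}\int_P\big(M(\psi^{a'})\big)^{1/a'}.
\]
Sum over $P$, and apply H\"older's inequality and the boundedness of $M$ on $L^{b'/a'}$.
\end{proof}

\subsection{Estimates on a cube}
In this subsection $(K,L)$ is an admissible pair satisfying \eqref{eq:KL}, and $H=H_K$. Constants depend only on $d$, $C_0$ and the exponents. For a function $u$ on a cube $I$ we use the one-sided quantity
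\[
G_Iu(x)=\Big(\int_I\big(u(x)-u(y)\big)_+^q\,L(x-y)\,dy\Big)^{1/q},\qquad x\in I.
\]
We begin with a Poincar\'e inequality. The use of subadditivity and spherical averages, and the distinction between $d=1$ and $d\ge2$, go back to Bourgain, Brezis and Mironescu \cite{BBM} and Ponce \cite{Po}.

\begin{lemma}\label{lem:poin}
If $l=l(I)<D$ and $u$ is bounded and measurable on $I$, then
\[
H(l)^{1/q}\inf_{a\in\R}\int_I|u-a|\lesssim\int_IG_Iu.
\]
\end{lemma}

\begin{proof}
Denote the infimum by $X$, and let
\[
\omega(h)=\int_{I\cap(I-h)}|u(x+h)-u(x)|\,dx,\qquad E=\Big(\int\omega^qL\Big)^{1/q}.
\]
We have $\omega(h)=\omega_+(h)+\omega_+(-h)$, where $\omega_+$ is defined like $\omega$ with the integrand $(u(x)-u(x+h))_+$. By Minkowski's inequality $E\le2\int_IG_Iu$. So it suffices to prove $H(l)^{1/q}X\lesssim E$, assuming $E<\infty$. Taking for $a$ the mean of $u$, and using the convexity of $I$, we get
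\begin{equation}\label{eq:sub}
X\le l^{-d}\int\omega(h)\,dh,\qquad \omega((\alpha+\beta)h)\le\omega(\alpha h)+\omega(\beta h)\quad(\alpha,\beta\ge0).
\end{equation}

\emph{Case 1: $d\ge2$.} Let $\bar\omega(t)$ be the mean of $\omega$ over $\{|h|=t\}$. Put $n=\lceil4\sqrt d\,\rceil$ and $c=1/(2n+4)$. We claim that
\begin{equation}\label{eq:sphere}
X\lesssim(l/t)\,\bar\omega(t),\qquad 0<t\le cl.
\end{equation}
Since $L$ is radial, this and Jensen's inequality give $E^q\gtrsim X^qm_L(cl)\gtrsim X^qH(l)$, as required.

By scaling and \eqref{eq:sub}, it is enough to prove \eqref{eq:sphere} for $I=[0,1]^d$ and $c/2\le t\le c$. Let $I'=[2t,1-2t]^d$, and let $e,e'$ be independent, uniformly distributed unit vectors. By the triangle inequality,
\[
\mathbb E\int_{I'}|u(x+te+te')-u(x)|\,dx\le2\bar\omega(t).
\]
The vector $e+e'$ has density $c_d|h|^{-1}(4-|h|^2)^{(d-3)/2}$ on $B(0,2)$, which is bounded below on $B(0,1)$. So, if $\omega'$ is the analogue of $\omega$ for $I'$, then $\int_{|h|<t}\omega'\lesssim\bar\omega(t)$. By \eqref{eq:sub} for $I'$ we get $\int\omega'\lesssim\bar\omega(t)$, and then $\int_{I'}|u-a|\lesssim\bar\omega(t)$ for some $a$.

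Let $x\in I$. Suppose that all coordinates of $e$ satisfy $|e_i|\ge1/(2\sqrt d)$, with $e_i>0$ exactly when $x_i\le1/2$. Then $x+nte\in I'$, and this event has a positive probability depending only on $d$. Therefore $\int_I|u-a|\lesssim\bar\omega(nt)+\int_{I'}|u-a|\lesssim\bar\omega(t)$, which is \eqref{eq:sphere}.

\emph{Case 2: $d=1$ and $K=L$.} Let $\omega^*(r)=\sup_{0\le h\le r}\omega(h)$, so that $\omega^*(0+)=0$. For $0<r<D$, by the definitions of $E$ and $m_L$, there is $t\in(0,r)$ with $(r/t)\omega(t)\le Em_L(r)^{-1/q}$. Dividing $h\in[0,2r]$ by $t$ with remainder, we obtain $\omega^*(2r)\le2Em_L(r)^{-1/q}+\omega^*(r)$. Iteration and Lemma \ref{lem:H}(d) give
\[
X\le2\omega^*(l)\lesssim E\sum_{j\ge1}H(2^{-j}l)^{-1/q}\lesssim EH(l)^{-1/q}.
\]

\emph{Case 3: $d=1$ and $L$ is nonincreasing.} Let $0<r\le l$. For $h\in[r/2,r]$, averaging $\omega(h)\le\omega(t)+\omega(h-t)$ over $t\in(0,h)$ gives $\omega(h)\le\frac4r\int_0^r\omega$. Every number in $[r,l]$ equals $kh$ for such an $h$ and an integer $k\le2l/r$. Hence $X\lesssim lr^{-2}\int_0^r\omega$, and by H\"older's inequality $(X/l)^q\int_0^rh^q\,dh\lesssim\int_0^r\omega^q$. The superlevel sets of $L$ in $(0,l)$ are intervals starting at $0$. Integrating over the levels, we get $X^qm_L(l)\lesssim E^q$.
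\end{proof}

The following decomposition is the key step. It combines a stopping time argument with Maz'ya's truncation method, see \cite{DIV} for a fractional version of the latter. Because $G_I$ is one-sided, the truncations can be summed even when $p<q$.

\begin{lemma}\label{lem:atoms}
Let $1\le t<\infty$, let $f$ be measurable on a cube $I_0$ with $l(I_0)<D$, and let $c$ be a median of $f$ on $I_0$. There are countably many cubes $I_i\subseteq I_0$, numbers $\lambda_i>0$ and functions $F_i\ge0$ vanishing outside $I_i$ \textup{(}$i\ge1$\textup{)}, such that
\begin{gather}
|f-c|^t\le\sum_iF_i\quad\text{a.e. on }I_0,\qquad\int F_i\lesssim\lambda_i^t|I_i|,\label{eq:at1}\\
\sum_i\lambda_i^p\,|I_i|\,H(l(I_i))^\nu\lesssim\int_{I_0}\Big(\int_{I_0}|f(x)-f(y)|^qL(x-y)\,dy\Big)^\nu dx.\label{eq:at2}
\end{gather}
\end{lemma}

\begin{proof}
It suffices to treat $u=(f-c)_+$ and $u=(c-f)_+$ in place of $|f-c|$. For $k\in\Z$ let $E_k=\{u>2^k\}$, so $|E_k|\le|I_0|/2$. Let $\cC_k$ be the family of maximal dyadic subcubes $I$ of $I_0$ with $|I\cap E_k|>2^{-d-1}|I|$. These cubes cover almost all of $E_k$, and
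\begin{equation}\label{eq:half}
|I\cap E_k|\le|I|/2,\qquad I\in\cC_k,
\end{equation}
by maximality if $I\ne I_0$, and by the choice of $c$ if $I=I_0$.

Each $I'\in\cC_{k+1}$ lies in a unique $I\in\cC_k$, and we call $(I',k+1)$ a child of $(I,k)$. Put $\eta=2^{-d-t-2}$. Call $(I,k)$ \emph{heavy} if $|I\cap E_{k+1}|>\eta|I|$. If $(I,k)$ is not heavy, its children have total measure at most $2^{d+1}\eta|I|=2^{-t-1}|I|$. As all cubes lie in $I_0$, it follows that every pair has a heavy strict ancestor.

For heavy $(I,k)$ and $j\ge1$, let $U_j$ be the union of the cubes $I'\in\cC_{k+j}$ such that the nearest heavy strict ancestor of $(I',k+j)$ is $(I,k)$. Then $|U_j|\le2^{-(t+1)(j-1)}|I|$, so
\[
F_{I,k}=\sum_{j\ge1}2^{(k+j+1)t}\one_{U_j}\qquad\text{satisfies}\qquad\int F_{I,k}\le2^{2t+1}2^{kt}|I|.
\]
Almost every $x$ with $2^n<u(x)\le2^{n+1}$ lies in a cube of $\cC_n$, hence $u^t\le\sum F_{I,k}$ a.e. This gives \eqref{eq:at1}, where $i$ runs over the heavy pairs $(I,k)$ and $\lambda_i=2^k$.

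To prove \eqref{eq:at2}, let $u_k=(u-2^k)_+\wedge2^k$. If $(I,k)$ is heavy, then $u_k=2^k$ on a subset of $I$ of measure at least $\eta|I|$, and $u_k=0$ on at least half of $I$ by \eqref{eq:half}. So $\inf_a\int_I|u_k-a|\ge\eta2^k|I|$. Lemma \ref{lem:poin} and H\"older's inequality yield
\[
2^{kp}|I|\,H(l(I))^\nu\lesssim\int_I(G_{I_0}u_k)^p.
\]
The cubes of one family $\cC_k$ do not overlap and $p\ge1$. Thus it remains to show that
\begin{equation}\label{eq:trunc}
\sum_kG_{I_0}u_k(x)\le8\,G_{I_0}u(x).
\end{equation}
This is clear if $u(x)=0$. Let $2^n<u(x)\le2^{n+1}$. For $k>n$ we have $u_k(x)=0$, so $G_{I_0}u_k(x)=0$. For $k\le n$ and all $y\in I_0$ we have
\[
(u_k(x)-u_k(y))_+\le2^{k-n+2}(u(x)-u(y))_+.
\]
Indeed, for $k\ge n-2$ this holds because $u_k$ is a nondecreasing $1$-Lipschitz function of $u$. For $k<n-2$ the left side is at most $2^k$. It vanishes unless $u(y)<2^{k+1}$, and in that case $u(x)-u(y)\ge2^{n-1}$. Taking norms in $y$ and summing over $k\le n$ gives \eqref{eq:trunc}.
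\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

Theorem \ref{th:main} is the case $K=L$ of the following result.

\begin{theorem}\label{th:two}
Let $\Omega$ be uniform, let $1\le p,q<\infty$, and let $(K,L)$ be admissible.
\begin{enumerate}
\item[(a)] If \eqref{eq:KL} holds and $\theta\in(0,1]$, then $[f]_K\le C[f]_{L,\theta}$ for all measurable $f$, where $C=C(d,p,q,\theta,C_0,C_\Omega)$.
\item[(b)] If $\theta\in(0,1)$ and $[f]_K\lesssim[f]_{L,\theta}$ for all $f\in C_c^\infty(\Omega)$, then \eqref{eq:KL} holds for some $C_0$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of \textup{(a)}]
Let $g(x)^q=\int_{B(x,\theta\delta(x))}|f(x)-f(y)|^qL(x-y)\,dy$. We may assume that $\int_\Omega g^p=[f]_{L,\theta}^p<\infty$.

\textbf{Step 1: local estimates.} For $P\in\W$ let $c_P$ be a median of $f$ on $5P$, and put
\[
H_P=H_K(l(P)),\qquad u_P=|f-c_P|\one_{5P},\qquad o_P=\Big(\frac1{|P|}\int u_P^p\Big)^{1/p},\qquad e_P=\int_{5P}g^p.
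\]
Then $\sum_Pe_P\lesssim[f]_{L,\theta}^p$. By \eqref{eq:5P}, the right side of \eqref{eq:at2} for $I_0=5P$ is at most $e_P$. We claim that
\begin{equation}\label{eq:SP}
|P|\,H_P^\nu\Big(\frac1{|P|}\int u_P^t\Big)^{p/t}\lesssim e_P
\end{equation}
for $t=p$ and, if $K=L$, also for any fixed $t>p$ with $d(1-p/t)\le p/C_0$. Indeed, by \eqref{eq:at1} and subadditivity, the left side is at most a multiple of
\[
\sum_i\lambda_i^p\,|I_i|\,H_P^\nu\big(l(P)/l(I_i)\big)^{d(1-p/t)}.
\]
By Lemma \ref{lem:H}(a) if $t=p$, and by Lemma \ref{lem:H}(a),(d) otherwise, this is at most a multiple of the left side of \eqref{eq:at2}. In particular $|P|H_P^\nu o_P^p\lesssim e_P$.

\textbf{Step 2: chains.} If $P,P'\in\W$ touch, then averaging over $P'\subseteq5P\cap5P'$ gives $|c_P-c_{P'}|\lesssim o_P+o_{P'}$. So, for $x,y$ as in Lemma \ref{lem:geo}(a),
\begin{equation}\label{eq:chain}
|f(x)-f(y)|\lesssim u_Q(x)+u_S(y)+\sum_io_{P_i}.
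\end{equation}
We replace the sum by a maximum with the help of the counting functions
\[
n_P=\one_{\rho P}\sum_{P'\in\W:\ l(P')\le l(P)}\one_{\rho P'}.
\]
Only cubes $P'\subseteq3\rho P$ contribute to $n_P$, so Lemma \ref{lem:boj} gives
\begin{equation}\label{eq:n}
\int n_P^b\le C_b|P|\qquad\text{for every }b\in(0,\infty).
\end{equation}
Fix $z\in\Omega$. The cubes $P$ with $z\in\rho P$ satisfy $l(P)\gtrsim\delta(z)$, and there are finitely many of each size. List them by nondecreasing size. The $k$-th one has $n_P(z)\ge k$, hence $\sum_{P:\,z\in\rho P}n_P(z)^{-2}\le2$. Using this for $z=x$ and $z=y$, we get
\[
\sum_io_{P_i}\le2\max_io_{P_i}n_{P_i}(x)^2+2\max_io_{P_i}n_{P_i}(y)^2.
\]
Let $W_P=u_P^q+o_P^qn_P^{2q}$. This function vanishes outside $\rho P$, and \eqref{eq:chain} implies
\[
|f(x)-f(y)|^q\lesssim\sum_{P:\ l(P)\le\rho|x-y|}\big(W_P(x)+W_P(y)\big)\qquad\text{if }|x-y|\ge\theta\delta(x).
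\]
Put $K_P=K\one_{\{|h|\ge l(P)/\rho\}}$, so that $\|K_P\|_1\lesssim H_P$. We integrate the last estimate against $K(x-y)\,dy$, and we use $K\le L$ on $B(x,\theta\delta(x))$. This gives
\[
[f]_K^p\lesssim[f]_{L,\theta}^p+\int\cA^\nu+\int\cB^\nu,\qquad\text{where}\quad\cA=\sum_PH_PW_P,\quad\cB=\sum_PK_P*W_P.
\]
By the bounded overlap of the cubes $5P$, Lemma \ref{lem:boj}, \eqref{eq:n} and Step 1,
\begin{equation}\label{eq:A}
\int\cA^\nu\lesssim\sum_PH_P^\nu\int u_P^p+\sum_P|P|H_P^\nu o_P^p\lesssim\sum_Pe_P.
\end{equation}
It remains to prove the same bound for $\int\cB^\nu$.

\textbf{Step 3: the term $\cB$ for $p\le q$.} Here $\nu=\tau$. If $I$ is a cube of side $r\le\rho l(P)$, then $K_P\le\rho^{2q}\kappa_r$. So, if $F\ge0$ vanishes outside $I$ and $\int F\lesssim\lambda^q|I|$, Lemma \ref{lem:H}(b) gives
\[
\int(K_P*F)^\nu\lesssim\lambda^p\,|I|\,H_K(l(I))^\nu.
\]
Apply this to the functions $F_i$ from Lemma \ref{lem:atoms} with $I_0=5P$ and $t=q$. Apply it also to $F=o_P^qn_P^{2q}$, with $I=\rho P$ and $\lambda=o_P$. By subadditivity, \eqref{eq:at2} and Step 1, we get $\int(K_P*W_P)^\nu\lesssim e_P$. Subadditivity in $P$ finishes this case.

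\textbf{Step 4: the term $\cB$ for $p>q$.} If $d\ge2$ or $K$ is nonincreasing, then for $\psi\ge0$ Lemma \ref{lem:max} gives
\[
\int\cB\psi=\sum_P\int W_P\,(K_P*\psi)\lesssim\int\cA\,\mathcal M\psi\lesssim\|\cA\|_\nu\|\psi\|_{\nu'},
\]
and we conclude by duality and \eqref{eq:A}.

In the remaining case $d=1$ and $K=L$, and $\partial\Omega$ has at most two points. Fix a power of two $\Lambda\ge1$ such that for all $P\in\W$ every point of $\rho P$ is within $\Lambda l(P)/2$ of $\partial\Omega$. With $K_P'=K_P\one_{\{|h|<\Lambda l(P)\}}$ and $K^{(j)}=K\one_{\{2^j\le|h|<2^{j+1}\}}$ we have
\[
\cB=\sum_PK_P'*W_P+\sum_{j\in\Z}K^{(j)}*V_j,\qquad V_j=\sum_{P:\ \Lambda l(P)\le2^j}W_P.
\]
Take $t>p$ for which \eqref{eq:SP} holds, and let $a=t/q>\nu$. The function $K_P'*W_P$ vanishes outside $(\rho+2\Lambda)P$, and $\|K_P'*W_P\|_a\lesssim H_P\|W_P\|_a$. By Lemma \ref{lem:boj}, \eqref{eq:SP} and \eqref{eq:n},
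\[
\int\Big(\sum_PK_P'*W_P\Big)^\nu\lesssim\sum_P|P|H_P^\nu\Big(\frac1{|P|}\int W_P^a\Big)^{\nu/a}\lesssim\sum_Pe_P.
\]
Next, $K^{(j)}*V_j(x)=0$ unless $2^{j-1}\le|x-\xi|\le2^{j+2}$ for some $\xi\in\partial\Omega$. For each $x$ this leaves at most eight indices $j$. By Young's inequality and $\nu>1$,
\[
\int\Big(\sum_jK^{(j)}*V_j\Big)^\nu\lesssim\sum_j\|K^{(j)}\|_1^\nu\int V_j^\nu\le\int\Big(\sum_j\|K^{(j)}\|_1V_j\Big)^\nu\lesssim\int\cA^\nu.
\]
By \eqref{eq:A}, part (a) is proved.
\end{proof}

\begin{proof}[Proof of \textup{(b)}]
Here constants may depend on $K$, $L$ and $\Omega$. Let $a=\sqrt d$ and $b=5a/(1-\theta)$. Fix $\varphi\in C_c^\infty(B(0,2a))$ with $\varphi=1$ on $B(0,a)$. We test the inequality with $f(x)=\varphi((x-x_0)/r)$, where $x_0\in\Omega$ and $\delta(x_0)=3ar$.

If $|x-y|<\theta\delta(x)$ and $f(x)\ne f(y)$, then $x$ or $y$ lies in $B(x_0,2ar)$. Hence $\delta(x)\le br$ and $|x-x_0|\le2br$. Since $|\nabla f|\lesssim1/r$,
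\begin{equation}\label{eq:bump}
[f]_K^p\lesssim[f]_{L,\theta}^p\lesssim r^dm_L(br)^\nu.
\end{equation}
We choose $x_0$ and radii $R'\le R$ so that, with a constant independent of $r$,
\begin{equation}\label{eq:sees}
\int_\Omega\Psi(x-z)\,dz\gtrsim\int_{|h|<R}\Psi\qquad\text{for all }x\in B(x_0,ar)\text{ and all radial }\Psi\ge0.
\end{equation}
If $D=\infty$, put $R'=R=\infty$. Then $\delta$ is unbounded by \eqref{eq:unif}, so $x_0$ exists for every $r>0$, and \eqref{eq:sees} follows from Lemma \ref{lem:geo}(b). If $D<\infty$, fix $R'<R<D$ such that $K$ is not a.e.\ zero on $B(0,R')$, and fix $\xi\in\partial\Omega$ and $y\in\Omega$ with $|\xi-y|>R$. In every neighborhood of $\xi$ the function $\delta$ takes on $\Omega$ all small positive values. So for small $r$ we can take $x_0$ near $\xi$, and Lemma \ref{lem:geo}(b) applies again. In this case we consider only small $r$ for now, in particular $R'+ar<R$.

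Let $K'=K\one_{\{|h|<R'\}}$. We claim that
\begin{equation}\label{eq:K'}
H_{K'}(r)\lesssim m_L(br).
\end{equation}
Note that $\int_{|h|<3ar}\kappa_r\lesssim m_L(br)$, because $K\le L$.

Let $p\ge q$. If $x\in B(x_0,ar)$ and $|x-z|\ge3ar$, then $f(x)-f(z)=1$. By \eqref{eq:sees} we get $[f]_K^p\gtrsim r^d(\int_{3ar\le|h|<R}K)^\nu$, and \eqref{eq:K'} follows from \eqref{eq:bump}.

Let $p<q$. The function $\Psi(h)=(\int_{B(h,ar)}K)^\tau$ is radial. Restrict the outer integral in $[f]_K^p$ to $\Omega\setminus B(x_0,2ar)$ and the inner one to $B(x_0,ar)$. By \eqref{eq:sees} at $x_0$ we get $[f]_K^p\gtrsim\int_{2ar\le|h|<R}\Psi$. A cube $J\in\cD_r$ which meets $\{3ar\le|h|<R'\}$ lies in this region of integration, and $\Psi\ge(\int_JK)^\tau$ on $J$. The other cubes contributing to $H_{K'}(r)$ are boundedly many, and $K'$ vanishes on their parts outside $B(0,3ar)$. So \eqref{eq:K'} follows from \eqref{eq:bump} again.

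If $D=\infty$, then $K'=K$. If $D<\infty$, then Lemma \ref{lem:H}(c) gives $H_{K-K'}(r)\lesssim r^{-\sigma q}\lesssim H_{K'}(r)$ for small $r$. In both cases $H_K(br)\lesssim H_K(r)\lesssim m_L(br)$. This proves \eqref{eq:KL} if $D=\infty$, and proves it on some interval $(0,r_0]$ if $D<\infty$. In the latter case, for $r_0<r<D$ we have $H_K(r)\lesssim H_K(r_0)\lesssim m_L(r_0)\le(D/r_0)^qm_L(r)$.
\end{proof}

\begin{remark}
The value $\theta=1$ must be excluded from Theorem \ref{th:main}(ii). If $\Omega=(0,\infty)$ and $p=q$, then $B(x,\delta(x))\supset(0,x)$, so by symmetry $[f]_K^p\le2[f]_{K,1}^p$ for every kernel.
\end{remark}

\begin{remark}
Let $\Omega$ be bounded and uniform, and let $\theta<1$. Then the \emph{norms} $\|f\|_{L^p(\Omega)}+[f]_K$ and $\|f\|_{L^p(\Omega)}+[f]_{K,\theta}$ are comparable if and only if either \eqref{C} holds, or $p\ge q$ and $K\in L^1$. Indeed, in the latter case $[f]_K\lesssim\|f\|_{L^p(\Omega)}$ by Young's inequality. In all other cases $H_K(r)\to\infty$ as $r\to0$. If the norms are comparable, the proof of (b) gives $H_K(r)\lesssim1+m_K(r)$ for small $r$, and the term $1$ can be absorbed.
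\end{remark}

\section{Examples of kernels}\label{sec:ex}

\subsection{Positive examples}

\begin{example}\label{ex:R}
Let $p\ge q$ and $K(h)=|h|^{-d}\phi(|h|)^{-q}$ with $\phi$ increasing. For $r<D$,
\[
m_K(r)\gtrsim\phi(r)^{-q},\qquad\int_{|h|\ge r}K\lesssim\sum_{k\ge0:\ 2^kr<D}\phi(2^kr)^{-q}.
\]
So \eqref{C} holds if the last sum is $\lesssim\phi(r)^{-q}$. This follows from the first summability condition in assumption \textbf{A2} of \cite{R}. Thus Theorem \ref{th:main} contains \cite[Theorem 1.1]{R}, and neither the second summability condition nor the doubling condition \textbf{A3} has to be assumed.
\end{example}

In the next two examples $D=1$, and $\chi_{t,\eps}$ is the indicator of the annulus $\{t\le|h|<(1+\eps)t\}$ divided by its volume.

\begin{example}
The kernel may vanish on arbitrarily long ranges of scales. Let $p\ge q$, take any positive numbers with $t_1\le1/4$ and $t_{j+1}\le t_j/4$, and put $K=\sum_{j\ge1}2^{-j}t_j^{-q}\chi_{t_j,1}$. Given $r<1$, let $n$ be the least index with $2t_n\le r$. Then $m_K(r)\ge2^{-n}r^{-q}$, and
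\[
\int_{|h|\ge r}K\le\sum_{j<n}2^{-j}t_j^{-q}\lesssim r^{-q}\sum_{j<n}2^{-j}4^{j-n}\lesssim2^{-n}r^{-q}.
\]
Hence \eqref{C} holds.
\end{example}

\begin{example}\label{ex:thin}
The comparability may hold at the critical order $\sigma$. Let $p<q$ and $\sigma<1$, and put $K=\sum_{j\ge1}2^{j\sigma q}\chi_{2^{-j},2^{-j}}$. Then $m_K(r)\approx r^{-\sigma q}$ for $r<2$. If $2^jr\le1$, the $j$-th annulus meets $\lesssim(2^jr)^{-d}(2^jr+2^{-j})$ cubes of $\cD_r$. The other annuli lie in $B(0,2r)$. Since $\sigma p=d(1-\tau)$, H\"older's inequality gives
\[
H_K(r)^\tau\lesssim m_K(2r)^\tau+r^{-\sigma p}\sum_{j\ge1:\ 2^jr\le1}(2^jr+2^{-j})^{1-\tau}\lesssim r^{-\sigma p}\approx m_K(r)^\tau,\qquad r<1.
\]
Hence \eqref{C} holds.
\end{example}

\subsection{Scaling of the truncated moment}
Consider the following condition: there are $\beta>\sigma$ and $c>0$ such that
\begin{equation}\label{S}
m_K(t)\ge c\,(r/t)^{\beta q}\,m_K(r),\qquad0<t\le r<D.\tag{\textbf{S}}
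\end{equation}

\begin{proposition}\label{pr:scaling}
For every nonzero kernel, \eqref{S} implies \eqref{C}, and \eqref{C} implies $\sigma<1$. If $p\ge q$, or if $K$ is nonincreasing, then \eqref{C} and \eqref{S} are equivalent.
\end{proposition}

\begin{proof}
Assume \eqref{S}. Since $m_K$ is continuous, and nonincreasing on $[D,\infty)$, the inequality extends to $t<D$ and $t\le r<2D$ with a smaller $c$. Fix $r<D$. Split $K$ into its parts $K_0$ on $\{|h|<r\}$ and $K_j$ on $\{2^{j-1}r\le|h|<2^jr\}$, $j\ge1$. Only indices with $2^jr<2D$ occur. By Lemma \ref{lem:H}(c),
\[
H_{K_j}(r)\lesssim2^{j\sigma q}m_K(2^jr)\lesssim2^{-j(\beta-\sigma)q}m_K(r).
\]
Summing the $\tau$-th powers gives \eqref{C}.

Now assume \eqref{C}. If $p\ge q$, then $\sigma=0$ and \eqref{S} follows from Lemma \ref{lem:H}(d). Let $p<q$, put $\gamma=p(1-\sigma)$, and define
\[
b(r)=r^{\sigma p}m_K(r)^\tau=r^{-\gamma}\Big(\int_{|h|<r}|h|^qK\Big)^\tau.
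\]
By Lemma \ref{lem:H}(c),
\begin{equation}\label{eq:b}
\int_{|h|\ge r}K^\tau\lesssim b(r),\qquad0<r<D.
\end{equation}
If $\sigma\ge1$, then $b(0+)=0$, which forces $K=0$ a.e. Hence $\sigma<1$ and $\gamma>0$.

Suppose in addition that $K$ is nonincreasing. Then $(\int_{2u\le|h|<4u}|h|^qK)^\tau\lesssim\int_{u\le|h|<2u}|h|^\gamma K^\tau$ for $u>0$. Also $m_K(2r)\le\|\kappa_r\|_1\lesssim m_K(r)$ for $r<D$. Splitting into dyadic annuli, we obtain for $r<D$ and $t\ge r$
\[
(r/t)^\gamma b(r)\le b(t)\lesssim(r/t)^\gamma b(r)+\int_{r\le|h|<t}(|h|/t)^\gamma K(h)^\tau\,dh.
\]
Integrate against $dt/t$ and use \eqref{eq:b}. The function $\Psi(r)=\int_r^\infty b(t)\,dt/t$ then satisfies $\Psi(r)\approx b(r)=-r\Psi'(r)$ on $(0,D)$. So $r^\eps\Psi(r)$ is nonincreasing there for some $\eps>0$, which gives \eqref{S} with $\beta=\sigma+\eps/p$.
\end{proof}

\subsection{Negative examples}
Let $\Omega$ be uniform and $\theta<1$.

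\begin{example}\label{ex:frac}
For $K(h)=|h|^{-d-sq}$ with $0<s<1$ we have $m_K(r)\approx r^{-sq}$ on $(0,D)$. By Proposition \ref{pr:scaling}, the seminorms are comparable if and only if $s>\sigma$. In particular they are not comparable for $s=\sigma$, although $m_K$ then has the same order as in Example \ref{ex:thin}.
\end{example}

\begin{example}
If $d/p-d/q\ge1$, then by Proposition \ref{pr:scaling} the seminorms are not comparable for any nonzero kernel.
\end{example}

\section{The 0-order kernel}\label{sec:zero}

\begin{theorem}
Let $\Omega$ be a bounded uniform domain, let $1\le p,q<\infty$, $\theta\in(0,1)$ and $\gamma\ge0$. The inequality
\[
\int_\Omega\Big(\int_\Omega\frac{|f(x)-f(y)|^q}{|x-y|^d}\,dy\Big)^{\frac pq}dx\lesssim\int_\Omega\Big(\int_{B(x,\theta\delta(x))}\frac{|f(x)-f(y)|^q}{|x-y|^d}\big(\big|\log|x-y|\big|\vee1\big)^\gamma dy\Big)^{\frac pq}dx
\]
holds for all measurable $f$ if and only if $q\le p$ and $\gamma\ge1$.
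\end{theorem}

\begin{proof}
On $(0,D)$ we have $|\log r|\vee1\approx\log(eD/r)$. The kernels $K(h)=|h|^{-d}$ and $L(h)=|h|^{-d}\log^\gamma(eD/|h|)$, $|h|<D$, are nonincreasing and $K\le L$, so Theorem \ref{th:two} applies. We have $m_L(r)\approx\log^\gamma(eD/r)$. If $q\le p$, then $H_K(r)\approx\log(eD/r)$, so \eqref{eq:KL} holds exactly for $\gamma\ge1$. If $p<q$, then $H_K(r)\gtrsim r^{-\sigma q}$ for small $r$ by Lemma \ref{lem:H}(c), and \eqref{eq:KL} fails.
\end{proof}

\section{Uniformity is sharp for the whole class of kernels}\label{sec:unif}

\begin{proof}[Proof of Theorem \ref{th:uniform}]
One implication is contained in Theorem \ref{th:main}. For the other, we use the comparability only for $K(h)=|h|^{-d}\phi(|h|)^{-q}$, where
\begin{equation}\label{eq:phi}
(r/t)^{s_1}\le\phi(r)/\phi(t)\le(r/t)^{s_2},\qquad0<t\le r,
\end{equation}
for some $0<s_1\le s_2<1$. These kernels satisfy \eqref{C} by Example \ref{ex:R}. Write $B_x=B(x,\theta\delta(x))$. If $f$ is $\lambda$-Lipschitz on $B_x$, then by \eqref{eq:phi}
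\begin{equation}\label{eq:lip}
\Big(\int_{B_x}|f(x)-f(y)|^qK(x-y)\,dy\Big)^{1/q}\lesssim\frac{\lambda\,\delta(x)}{\phi(\delta(x))}.
\end{equation}
We verify the corkscrew condition and the Harnack chain condition, which are known to imply uniformity, cf.\ \cite{AHMNT}.

\textbf{Step 1: corkscrews.} We show that there is $c\in(0,1)$ such that
\begin{equation}\label{eq:cork}
\text{for all }x_0\in\Omega\text{ and }0<r<D\text{ there is }z\in\Omega\cap B(x_0,r)\text{ with }\delta(z)\ge cr.
\end{equation}
It suffices to consider $r<D/2$. Take $\phi(t)=t^s$ with $s>0$ so small that $\gamma=1-s-d/q>0$. For this kernel the comparability constant is invariant under dilations of $\Omega$, so we may assume that $r=1$. Let $\eps$ be the supremum of $\delta$ on $\Omega\cap B(x_0,1)$. We have to bound $\eps$ from below, so assume $\eps\le1$.

Since $\Omega$ is connected and $D>2$, the map $t\mapsto|\Omega\cap B(x_0,t)|$ is an increasing homeomorphism of $[0,1]$ onto an interval $[0,V]$. The intervals $[\mu,2\mu]$ and $[V-2\mu,V-\mu]$, with $\mu=2^{-k}V$ and $k\ge2$, cover $(0,V)$. Let $[a,b]$ be the preimage of one of them, and put $w=\eps\wedge\mu^{1/d}$. We claim that
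\begin{equation}\label{eq:width}
b-a\lesssim w^\gamma.
\end{equation}
Since $w^\gamma\le\eps^{\gamma/2}\mu^{\gamma/(2d)}$, summing over all the intervals then gives $1\lesssim\eps^{\gamma/2}$, which proves \eqref{eq:cork}.

The set $Z=\{z\in\Omega:a\le|z-x_0|\le b\}$ has measure $\mu$, and
\begin{equation}\label{eq:Z}
|Z\cap B(z,\delta(z))|\gtrsim\big(\delta(z)\wedge(b-a)\big)^d,\qquad z\in Z.
\end{equation}
Thus $\delta(z)\wedge(b-a)\lesssim w$ on $Z$. If $\delta(z)>b-a$ for some $z\in Z$, then \eqref{eq:width} follows. Otherwise $\delta\le b-a$ and $\delta\lesssim w$ on $Z$. Consider the $1$-Lipschitz function $f(x)=(b-|x-x_0|)_+\wedge(b-a)$. It takes each of the values $0$ and $b-a$ on a subset of $\Omega\cap B(x_0,1)$ of measure at least $\mu$. If $f$ is not constant on $B_x$, then $B_x$ contains some $z\in Z$. In that case $\delta(x)\approx\delta(z)\lesssim w$, and $M\one_Z(x)\gtrsim1$ by \eqref{eq:Z}. By the weak type $(1,1)$ of $M$, such points $x$ form a set of measure $\lesssim\mu$. With \eqref{eq:lip} we obtain
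\[
(b-a)^p\mu^{1+p/q}\lesssim[f]_K^p\lesssim[f]_{K,\theta}^p\lesssim\mu\,w^{(1-s)p}.
\]
As $\mu\ge w^d$, this gives \eqref{eq:width}.

By \eqref{eq:cork}, the boundary is porous: there is an integer $m\ge2$ such that, whenever a cube is divided into $m^d$ equal subcubes, one of them misses $\partial\Omega$. So the part of $\partial\Omega$ in a cube of side $l$ is covered by $(m^d-1)^n$ cubes of side $m^{-n}l$, for every $n$. Hence there is $\alpha>0$ such that
\begin{equation}\label{eq:por}
|\{x\in\Omega\cap B(x_0,R):\delta(x)\le t\}|\lesssim(t/R)^\alpha R^d,\qquad x_0\in\R^d,\ 0<t\le R.
\end{equation}

\textbf{Step 2: Harnack chains.} Let $\Lambda=3/c$. We claim that there is $n>\Lambda+1$ with the following property. If $x,y\in\Omega$, $\delta(x)\wedge\delta(y)\ge r$ and $|x-y|\le\Lambda r$, then $x$ and $y$ lie in the same component of
\begin{equation}\label{eq:comp}
\{z\in\Omega:\delta(z)>r/n,\ |z-x|<nr\}.
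\end{equation}
Suppose not, so that there is a bad triple $(x,y,r)$ for every large $n$. Each has $\delta(x)\le(\Lambda+1)r$, since otherwise the segment from $x$ to $y$ lies in the set \eqref{eq:comp}. We construct a single $\phi$ for which the comparability fails.

Fix $0<s_1<s_2<1$ with $s_1p<\alpha$ and $s_2p>d$. Put $b=2/(1-\theta)$ and $R_k=\Lambda+1+k$, and choose $\eps_k\in(0,1/4)$ with $\eps_k^{\alpha-s_1p}R_k^d\to0$. For each $k\ge1$ we select a bad triple $(x_k,y_k,r_k)$ belonging to some $n\ge R_k\vee\eps_k^{-1}$. Then $y_k$ is not in the component $U_k$ of
\[
\{z\in\Omega:\delta(z)>\eps_kr_k,\ |z-x_k|<R_kr_k\}
\]
which contains $x_k$. The radii of the bad triples have a subsequence converging in $[0,\infty]$. Selecting inductively from it, we can ensure that either $r_k\to r_\infty\in(0,\infty)$, or the intervals $T_k=[\eps_kr_k/2,\,bR_kr_k]$ are pairwise disjoint. Let $T=[r_\infty,\infty)$ in the first case and $T=\bigcup_k[r_k,bR_kr_k]$ in the second. Define
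\[
\phi(t)=\exp\int_1^t\big(s_1+(s_2-s_1)\one_T(u)\big)\frac{du}u.
\]
Then \eqref{eq:phi} holds, and uniformly in $k$
\begin{equation}\label{eq:phik}
\phi(tr_k)\approx\phi(r_k)\,(t^{s_1}\vee t^{s_2})\qquad\text{whenever }tr_k\in T_k.
\end{equation}

Let
\[
f_k(z)=\one_{U_k}(z)\min\Big\{1-\frac{|z-x_k|}{R_kr_k},\ \frac{\delta(z)}{\eps_kr_k}-1\Big\}.
\]
The minimum vanishes on $\partial U_k$. Hence $f_k$ is Lipschitz with constant $1/(\eps_kr_k)$, and with constant $1/(R_kr_k)$ on every ball on which $\delta\ge2\eps_kr_k$. We have $f_k\ge1/2$ on $B(x_k,r_k/2)$ and $f_k=0$ on $B(y_k,r_k/2)$, so
\[
[f_k]_K^p\gtrsim r_k^d\,\phi(r_k)^{-p}.
\]
If $B_x$ meets $U_k$, then $\delta(x)\in T_k$ and $|x-x_k|\le(b+1)R_kr_k$, because $\eps_kr_k<\delta\le2R_kr_k$ on $U_k$. For such $x$, by \eqref{eq:phik}, the left side of \eqref{eq:lip} for $f_k$ is $\lesssim R_k^{-s_2}/\phi(r_k)$ if $\delta(x)\ge b\eps_kr_k$, and it is $\lesssim\eps_k^{-s_1}/\phi(r_k)$ otherwise. For all other $x$ it vanishes. By \eqref{eq:por},
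\[
[f_k]_{K,\theta}^p\lesssim r_k^d\,\phi(r_k)^{-p}\big(R_k^{d-s_2p}+\eps_k^{\alpha-s_1p}R_k^d\big).
\]
The last factor tends to $0$. This contradicts the comparability for $K$ and proves the claim.

\textbf{Step 3: curves.} Points $x,y$ as in Step 2 can be joined by a polygonal line of length $\lesssim r$ on which $\delta\ge r/(2n)$. Indeed, take a grid of closed cubes of diameter $r/(2n)$. Boundedly many of them meet the component of \eqref{eq:comp} containing $x$ and $y$, and their union is connected.

Now let $x,y\in\Omega$ be any distinct points, and put $r=|x-y|$. By \eqref{eq:cork}, for $j\ge0$ there is $x_j\in\Omega\cap B(x,2^{-j}r)$ with $\delta(x_j)\ge c2^{-j}r$, and we may take $x_j=x$ for large $j$. Choose $y_j$ in the same way. Join $x_0$ to $y_0$ by a line as above, with radius $cr$. Join $x_j$ to $x_{j+1}$, and $y_j$ to $y_{j+1}$, by such lines with radius $c2^{-j-1}r$, until $x$ and $y$ are reached. The resulting curve has length $\lesssim r$. On the pieces of index $j$ we have $|z-x|\wedge|z-y|\lesssim2^{-j}r\lesssim\delta(z)$. This is \eqref{eq:unif}.
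\end{proof}

\end{document}
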